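# The domain of attraction of the parabola for random convex lattice polygonal lines

Claude

*Autonomous unpublished manuscript*

**Abstract.** Give a convex lattice polygonal line the weight $\prod b_{k_i}$, where the $k_i$ are the lattice lengths of its edges. We prove that the limit shape is the Vershik–Bárány–Sinai parabola if and only if $\int_0^s\big(u^{-1}\log\sum_{k\le u}b_k\big)^3du$ is slowly varying. We also find all other possible limit shapes: a one-parameter family of curves with an edge of every rational slope, and a degenerate corner. Finally, we extend universality beyond multiplicative measures, to lines with a prescribed multiset of lattice lengths.

## 1. Introduction

### Setting

Write $|y|=|y_1|+|y_2|$. Inequalities between vectors are coordinatewise, and "whp" means with probability tending to 1. Let $\mathcal X$ be the set of primitive vectors in $\mathbb Z_+^2$.

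A convex lattice polygonal line, or simply a *line*, $\Gamma$ is encoded by a finitely supported function $\nu:\mathcal X\to\mathbb Z_+$. It starts at $0$, and its edges are the nonzero vectors $\nu_xx$ in order of increasing slope. The edge $\nu_xx$ has *lattice length* $\nu_x$. The endpoint is $\xi=\sum\nu_xx$, and $\Pi_n$ is the set of lines with $\xi=n$. A sequence $n\to\infty$ is *balanced* if $n_1\asymp n_2$.

A tilde denotes the scaling $\tilde y=(y_1/n_1,y_2/n_2)$. For $t\in[0,\infty]$, let $\tilde\xi(t)$ be the sum of the edges of $\tilde\Gamma$ of slope at most $t$. The corresponding parametrization of the parabola $\gamma^*=\{\sqrt{1-y_1}+\sqrt{y_2}=1\}$ is
$$g(t)=\Big(\frac{t^2+2t}{(1+t)^2},\ \frac{t^2}{(1+t)^2}\Big).$$
Put $D_\tau(\Gamma)=\sup_t|\tilde\xi(t)-\tau g(t)|$. Then $D=D_1$ is the tangential distance from $\tilde\Gamma$ to $\gamma^*$. It dominates the Hausdorff distance [6, Lemma A.1].

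Let $b_0=1$ and $b_k\ge0$, with $\gcd\{k\ge 1:b_k>0\}=1$. The last condition is only a normalization, since one can divide all lines by the gcd. The *multiplicative measure* on $\Pi_n$ is
$$P_n(\Gamma)=\frac{w(\Gamma)}{B_n},\qquad w(\Gamma)=\prod_xb_{\nu_x},\qquad B_n=\sum_{\Gamma\in\Pi_n}w(\Gamma).$$
By Lemma 5 below, $B_n>0$ when $n_1,n_2$ are large.

### Previous results

For $b_k\equiv1$, Vershik [12], Bárány [1] and Sinai [11] showed that the limit shape is $\gamma^*$. Vershik and Zeitouni [13] proved a large deviation principle. Vershik and Prokhorov conjectured that the shape is universal, and Bogachev and Zarbaliev [6] proved this for $b_k=\binom{r+k-1}{k}$.

The most general result I know is Bogachev's [5]. Its hypotheses include that $n$ is balanced and that
$$\log\sum_k b_ku^k=\sum_k a_ku^k\quad(|u|<1),\qquad\sum_k|a_k|/k<\infty.$$
This forces $b_k\le e^{C\sqrt k}$. It also forbids zeros of $\sum b_ku^k$ in the unit disc, so it excludes even $1+2u$.

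Bureaux and Enriquez [9] obtained $\gamma^*$ for the uniform measure with a constrained number of vertices. For the uniform measure, higher dimensions and fluctuations are treated in [2, 8]. Other smooth shapes arise if the weights may depend on the direction of an edge [7].

### New results

Define
$$f(s)=\log\sum_{0\le k\le s}b_k,\qquad V(s)=\int_0^s\Big(\frac{f(u)}u\Big)^3du .$$
A function $U$ is *regularly varying of index* $\rho$ if $U(\lambda s)/U(s)\to\lambda^\rho$ as $s\to\infty$ for every $\lambda>0$. It is *slowly varying* if $\rho=0$.

**Theorem 1 (exact criterion).** *The following are equivalent.*

- (a) *$V$ is slowly varying.*
- (b) *$D(\Gamma)\to0$ in $P_n$-probability along every balanced sequence.*
- (c) *$\tilde\Gamma\to\gamma^*$ in probability, in Hausdorff distance, along $n=(N,N)$.*
- (d) *$\max_x\nu_x/N\to0$ in probability along $n=(N,N)$.*

*In that case, along balanced sequences, $\log B_n\asymp(n_1n_2V(|n|))^{1/3}$. Moreover $P_n(D>\varepsilon)\le B_n^{-c\varepsilon^2}$ for each $\varepsilon\in(0,1)$ and all large $n$, with an absolute constant $c>0$.*

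**Corollary.**

1. *The limit shape is $\gamma^*$ whenever $b_k\le\exp(Ck^{2/3})$.*
2. *This becomes false if $C$ is replaced by any positive function $\omega(k)\to\infty$.*
3. *If $b_k=O(k^C)$, as in [6], then $D\to0$ in probability in the wider range $n_1=o(n_2^2)$, $n_2=o(n_1^2)$.*

The *corner* is the curve $(0,0)\to(1,0)\to(1,1)$.

**Theorem 2 (all limit shapes).**

(i) *Let $f$ be regularly varying of index $\rho>2/3$, and let $n\to\infty$ with $n/|n|\to p\in(0,\infty)^2$. Then*
$$\sum_x|x|\,\Big|\frac{\nu_x}{|n|}-v_x\Big|\to0\quad\text{in probability},$$
*so $\Gamma/|n|$ converges to the convex curve with edges $v_xx$. If $\rho<1$, then*
$$v_x=\langle\alpha,x\rangle^{-1/(1-\rho)},$$
*where $\alpha\in(0,\infty)^2$ is uniquely determined by $\sum v_xx=p$. If $\rho\ge1$, then $v_{(1,0)}=p_1$, $v_{(0,1)}=p_2$, and all other $v_x$ vanish.*

(ii) *Conversely, suppose that along $n=(N,N)$ the curve $\tilde\Gamma$ converges in probability, in Hausdorff distance, to a deterministic curve other than the corner. Then either $V$ is slowly varying, or $f$ is regularly varying of index $\rho\in(2/3,1)$.*

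For example, $b_k=\exp(k^\rho)$ gives the parabola for $0<\rho\le2/3$, a curve with an edge of every nonnegative rational slope for $2/3<\rho<1$, and the corner for $\rho\ge1$.

For $2/3<\rho<1$, the limit of $\tilde\Gamma$ has an edge of slope 1 exactly when $p_2/p_1$ is rational. Hence *the parabola and the corner are the only limit shapes that do not depend on the direction of $n$*. Theorems 1 and 2 determine the domain of attraction of every limit shape except the corner, for which we give only a sufficient condition.

The last theorem drops multiplicativity. Let $\Pi_n(\mathbf k)$ be the set of lines in $\Pi_n$ whose multiset of lattice lengths is $\mathbf k$.

**Theorem 3 (prescribed lattice lengths).** *For $\kappa\ge1$ and $\varepsilon>0$ there are $\delta,c,C>0$ with the following property. Let $1/\kappa\le n_2/n_1\le\kappa$. Let $\mathbf k$ consist of $m$ positive integers, all at most $\delta|n|$, at least two of which equal 1. Then*
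$$\#\{\Gamma\in\Pi_n(\mathbf k):D(\Gamma)>\varepsilon\}\le Ce^{-cm}\,\#\Pi_n(\mathbf k).$$

Consider any measures on $\Pi_n$, along a balanced sequence, for which the probability of a line depends only on its multiset of lattice lengths. Assume that whp at least two edges are primitive. Then *the limit shape is $\gamma^*$ if and only if the longest edge is $o(|n|)$ in probability*. For sufficiency, note that short edges force $m\to\infty$, and condition on $\mathbf k$. Necessity holds because $\gamma^*$ contains no segment. The assumption on primitive edges cannot simply be deleted (Section 7).

**Methods and credit.** We use Sinai's product measures [11], but replace the local limit theorem by an elementary completion lemma. Lemma 2 is a dual, quantitative form of the extremal property of the parabola behind [1, 12, 13]. Ranking primitive vectors by size, as in Section 7, goes back to Jarník [10]; see also [3].

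## 2. Two geometric lemmas

A *gauge* is a 1-homogeneous function $h$ on $\mathbb R_+^2$ such that $h(y)\asymp|y|$ and $\{h\le1\}$ is Jordan measurable of area $1/2$. An example is $h(y)=|y|$. Put $H_h(\Gamma)=\sum_x\nu_xh(\tilde x)$.

**Lemma 1.** *The number of $x\in\mathcal X$ with $h(x_1/a,x_2/b)\le1$ is at most $2+C_hab$ for all $a,b>0$. It equals $(3/\pi^2+o(1))ab$ as $\min(a,b)\to\infty$.*

*Proof.* Only two primitive vectors lie on the axes. Let $N_d$ count the points of the region whose coordinates are positive multiples of $d$. Then $N_d\le C_hab/d^2$, and $N_d/(ab)\to1/(2d^2)$ for fixed $d$. Möbius inversion and dominated convergence give the claim. ∎

Set $c_0=1/2500$.

**Lemma 2.** *For $\varepsilon\in(0,1)$ there is a finite set $\mathcal H_\varepsilon$ of gauges with the following property. If $\tau\in[\frac12,1]$ and a line satisfies $|\tilde\xi|\le2\tau$ and $D_\tau>\varepsilon$, then $H_h\le2(\tau-c_0\varepsilon^2)$ for some $h\in\mathcal H_\varepsilon$.*

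*Proof.* Choose a finite grid in $[0,\infty]$, containing $0$ and $\infty$, on which the consecutive increments of $g_1$ and $g_2$ are at most $\varepsilon/4$. By monotonicity, $D_\tau>\varepsilon$ implies $|\tilde\xi_j(t)-\tau g_j(t)|>\varepsilon/4$ for some grid point $t$ and some $j\in\{1,2\}$. Let $\theta=\pm\varepsilon/100$ have the sign of this difference, and put
$$h^0(y)=|y|-\theta y_j\mathbf 1\{y_2/y_1\le t\}.$$
Twice the area of $\{h^0\le1\}$ is
$$A(\theta)=\int_0^\infty\big(1+s-\theta s^{j-1}\mathbf 1_{s\le t}\big)^{-2}ds.$$
We have $A(0)=1$, $A'(0)=g_j(t)$, and $A''\le16$ on $[-\frac12,\frac12]$. Hence $\sqrt{A(\theta)}\le1+\theta g_j(t)/2+4\theta^2$. The function $h=\sqrt{A(\theta)}\,h^0$ is a gauge, and
$$H_h\le\Big(1+\frac{\theta g_j(t)}2+4\theta^2\Big)\Big(2\tau-\tau\theta g_j(t)-\frac{|\theta|\varepsilon}4\Big)\le2\tau+10\theta^2-\frac3{16}|\theta|\varepsilon\le2(\tau-c_0\varepsilon^2).$$
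There are finitely many choices of $(t,j,\theta)$. ∎

## 3. Truncated partition functions

For $0\le K<\infty$ define
$$\phi_K(t)=\log\sum_{k\le K}b_ke^{-kt},\qquad W(K)=\frac6{\pi^2}\int_0^\infty t\,\phi_K(t)\,dt,\qquad\sigma(K)=(K^2W(K))^{1/3}.$$
The function $W$ is finite, nondecreasing and eventually positive. Let $B_n^K$ be the total weight of the lines in $\Pi_n$ with $\max\nu_x\le K$, and let $Z^K(y)=\sum_{y'\le y}B^K_{y'}$.

**Lemma 3.** *For $0\le K'\le K$,*
$$(f(K)-f(K'))^3\le\pi^2K^2\,(W(K)-W(K')).\tag{1}$$
*In particular $f\le\pi^{2/3}\sigma$. For large $K$,*
$$W(K)\asymp V(K)+f(K)^3/K^2.\tag{2}$$
*Finally, $V$ is slowly varying if and only if $f=o(\sigma)$.*

*Proof.* We have $\phi_K(t)-\phi_{K'}(t)\ge(f(K)-f(K')-Kt)_+$. Multiplying by $t$ and integrating gives (1).

For (2), put
$$f_K(s)=f(\min(s,K)),\qquad\psi(t)=\sup_{s\ge0}(f_K(s)-ts),$$
and let $\ell(t)$ be the Lebesgue measure of $\{s:f_K(s)>ts\}$. Then
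$$I:=V(K)+\frac{f(K)^3}{2K^2}=\int_0^\infty\Big(\frac{f_K(s)}s\Big)^3ds=3\int_0^\infty t^2\ell(t)\,dt.$$
If $f_K(s)>2ts$, then $s\le\psi(t)/t$. If $f_K(s)-ts=y>0$, then $f_K(u)>tu$ on $[s,s+y/t)$. Therefore
$$t\ell(2t)\le\psi(t)\le t\ell(t).$$
Clearly $\psi\le\phi_K$. Also $b_k\le e^{\psi(t/2)+kt/2}$ for $k\le K$, so $\phi_K(t)\le\psi(t/2)-\log(1-e^{-t/2})$. Thus
$$I/24\le\int_0^\infty t\phi_K(t)\,dt\le\tfrac43I+4\zeta(3).$$
Since $I$ is eventually bounded away from 0, (2) follows.

By (2), $f=o(\sigma)$ is equivalent to $f(s)^3=o(s^2V(s))$. This is equivalent to slow variation of $V$, because $sV'(s)=f(s)^3/s^2$ almost everywhere and $V(2s)-V(s)\ge\frac38f(s)^3/s^2$. ∎

**Lemma 4.** *Let $Y\subset\mathcal X$ satisfy $\#\{y\in Y:|y|\le R\}\le\eta R^2$ for all $R>0$. The lines supported in $Y$ with $\max\nu_x\le K$ and $|\xi|\le s$ have total weight at most $\exp\{C(\eta s^2W(K))^{1/3}\}$, where $C$ is absolute. For $Y=\mathcal X$ one may take $\eta=2$.*

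*Proof.* For $t>0$, the logarithm of the total weight is at most
$$ts+\sum_{y\in Y}\phi_K(t|y|)\le ts+\frac\eta{t^2}\int_0^\infty u^2(-\phi_K'(u))\,du=ts+\frac{\pi^2\eta W(K)}{3t^2}.$$
Optimize over $t$. ∎

**Lemma 5 (completion).** *Fix $\delta\in(0,1)$. If $n_1,n_2$ and $K\le\infty$ are large enough, then*
$$Z^K((1-\delta)n)\le(n_1n_2)^CB_n^K,$$
*where $C$ depends only on the weights.*

*Proof.* Fix $k_1,\dots,k_q\ge1$ with gcd 1 and all $b_{k_i}>0$, and put $S=\sum k_i$. Take a line with $\xi\le(1-\delta)n$ and set $r=n-\xi$. By Bézout's identity, for $j=1,2$ we can write
$$r_j-2S=\sum_ik_iU_{ij}\quad\text{with integers }U_{ij}=r_j/S+O(1).$$
For each $(i,j)$ in turn, split $U_{ij}=u+u'$ with $2\le u<u'$. If $j=1$, add the edges $k_i(u,1)$ and $k_i(u',1)$. If $j=2$, add $k_i(1,u)$ and $k_i(1,u')$.

There are at least $\delta n_j/(3S)$ disjoint pairs $\{u,u'\}$ to choose from. At most $\sqrt{2n_j}+2q$ directions of the relevant type are already occupied. So we can always choose unoccupied directions.

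The new line ends at $n$, and its weight is the old weight times $\prod b_{k_i}^4$. The old line is determined by the new one and the $4q$ chosen numbers. Hence the map is at most $(n_1n_2)^{2q}$-to-one. ∎

**Proposition 6.** *Consider a sequence of pairs $(n,K)$ with $n_1,n_2,K\to\infty$, and put $\Lambda=(W(K)n_1n_2)^{1/3}$. Assume that*
$$f(K)=o(\Lambda),\qquad\int_0^{R\Lambda/\min(n_1,n_2)}t\phi_K(t)\,dt=o(W(K))\quad\text{for every }R>0.\tag{3}$$
*Then $\log B_n^K\sim3\Lambda$. For fixed $\varepsilon\in(0,1)$, the lines with $D>\varepsilon$ eventually contribute at most $e^{-c_0\varepsilon^2\Lambda}B_n^K$ to $B_n^K$.*

*For balanced $n$, the first condition in (3) implies the second, and both hold if $K=o(|n|)$.*

*Proof.* The last sentence follows from $\phi_K\le f(K)\le\pi^{2/3}\sigma(K)$ and $\Lambda^3=W(K)n_1n_2$.

*Lattice sums.* We first show that, for a fixed gauge $h$ and fixed $s>0$,
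$$\sum_{x\in\mathcal X}\phi_K(s\Lambda h(\tilde x))=(s^{-2}+o(1))\Lambda.\tag{4}$$
The sum equals $\int_0^\infty\mathcal N(t)(-\phi_K'(t))\,dt$, where $\mathcal N(t)=\#\{x:s\Lambda h(\tilde x)\le t\}$. Replacing $\mathcal N(t)$ by $3t^2n_1n_2/(\pi s\Lambda)^2$ gives exactly $\Lambda/s^2$.

Put $t_0=R\Lambda/\min(n_1,n_2)$. By Lemma 1, the relative error of this replacement on $t\ge t_0$ is uniformly small when $R$ is large. On $t\le t_0$, Lemma 1 and integration by parts bound the error in the integral by
$$2f(K)+\frac{C\Lambda}{W(K)}\int_0^{t_0}t\phi_K(t)\,dt=o(\Lambda).$$
This proves (4).

*Upper bounds.* The lines with $\max\nu_x\le K$ and $H_h\le2\tau$ have total weight at most
$$\exp\Big\{2s\tau\Lambda+\sum_x\phi_K(s\Lambda h(\tilde x))\Big\}.$$
For $s=\tau^{-1/3}$ this is $\exp\{(3\tau^{2/3}+o(1))\Lambda\}$. Taking $h=|\cdot|$ and $\tau=1$ gives $\log B_n^K\le(3+o(1))\Lambda$. By Lemma 2, the lines with $D>\varepsilon$ contribute at most $\exp\{(3-2c_0\varepsilon^2+o(1))\Lambda\}$.

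*Lower bound.* Fix $s>1$. Let $Q$ be the probability measure on lines with $\max\nu_x\le K$ that is proportional to $w(\Gamma)e^{-s\Lambda|\tilde\xi|}$. By (4), its normalizing constant is $\exp\{(s^{-2}+o(1))\Lambda\}$. Applying (4) to the gauges $(a_1y_1+a_2y_2)/\sqrt{a_1a_2}$ gives, for $|\theta|<1$,
$$\Lambda^{-1}\log E_Q\,e^{\theta\Lambda\tilde\xi_j}\to\frac1{s(s-\theta)}-\frac1{s^2}=\theta s^{-3}+O(\theta^2).$$
Since $\Lambda\to\infty$, Chernoff's inequality shows that $\tilde\xi\to(s^{-3},s^{-3})$ in $Q$-probability. So if $0<\delta<1-s^{-3}$, then
$$\log Z^K((1-\delta)n)\ge(s^{-2}+2s\cdot s^{-3}-o(1))\Lambda=(3s^{-2}-o(1))\Lambda.$$
Apply Lemma 5, note that $\log(n_1n_2)=o(\Lambda)$, and let $s\downarrow1$. This gives $\log B_n^K\ge(3-o(1))\Lambda$, and both assertions follow. ∎

## 4. Proof of Theorem 1 and the Corollary

**(a)⇒(b).** Take $K=|n|$, so that $B_n^K=B_n$ and $\Lambda\asymp\sigma(K)$. By Lemma 3, $f(K)=o(\Lambda)$ and $W(K)\asymp V(K)$. Proposition 6 gives (b) and the quantitative statements.

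**(b)⇒(c)⇒(d).** The distance $D$ dominates the Hausdorff distance, and $\gamma^*$ contains no segment.

**(d)⇒(a).** By a diagonal argument, we can choose integers $N=N(K)$ with $N/K\to\infty$ so slowly that $P_{(N,N)}(\max\nu_x\le K)\to1$ as $K\to\infty$. For fixed $\lambda>1$ and $n=(N,N)$,
$$B_n^K\le B_n^{\lambda K}\le B_n=(1+o(1))B_n^K.$$
Proposition 6 applies to both truncations, so $W(\lambda K)\sim W(K)$. For fixed $\varepsilon\in(0,1)$, inequality (1) now gives
$$f(K)\le f(\varepsilon K)+o(\sigma(K))\le\big((\pi\varepsilon)^{2/3}+o(1)\big)\sigma(K).$$
Hence $f=o(\sigma)$, which is (a) by Lemma 3. ∎

**Proof of the Corollary.**

1. Here $f(s)^3/s^2$ is bounded. If $V(\infty)<\infty$, then $V$ is slowly varying. Otherwise $f(s)^3=o(s^2V(s))$, and again $V$ is slowly varying.

2. Take $b_k=1$, except that $b_{k_j}=\exp(\omega(k_j)k_j^{2/3})$ along a sequence chosen inductively. The weights with only the first $j-1$ exceptional terms have a finite value $V_{j-1}$ of $V(\infty)$. Choose $k_j>k_{j-1}$ with $\omega(k_j)^3\ge V_{j-1}$. Then $f(k_j)^3\ge k_j^2V(k_j)$ for all $j$, so (a) fails.

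3. Take $K=|n|$. By (2), $W(K)$ increases to a finite limit, so $t\phi_K(t)$ is dominated by a fixed integrable function. We have $f(K)=O(\log|n|)=o(\Lambda)$ and $\Lambda/\min(n_1,n_2)\to0$. Thus (3) holds. ∎

## 5. Proof of Theorem 2(i)

Put $N=|n|$ and fix $\rho'$ with $2/3<\rho'<\min(\rho,1)$. The set $\mathcal K=\{u\in\mathbb R_+^{\mathcal X}:\sum|x|u_x\le1\}$ is compact in the product topology. On $\mathcal K$, Hölder's inequality gives
$$\sum_{|x|>L}u_x^{\rho'}\le\Big(\sum_{|x|>L}|x|^{-\rho'/(1-\rho')}\Big)^{1-\rho'}\longrightarrow0\qquad(L\to\infty),\tag{5}$$
because $\rho'/(1-\rho')>2$. Hence $J(u)=\sum u_x^\rho$ is continuous on $\mathcal K$.

*The variational problem.* We claim that $v$ is the unique maximizer of $J$ subject to $\sum u_xx\le p$.

Let $\rho<1$ and put $q=\rho/(1-\rho)>2$. The function
$$\alpha\mapsto\langle\alpha,p\rangle+q^{-1}\sum_x\langle\alpha,x\rangle^{-q}$$
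is strictly convex on $(0,\infty)^2$. It tends to infinity at the boundary and at infinity. Its unique critical point is the $\alpha$ of the theorem. By concavity,
$$u_x^\rho\le v_x^\rho+\rho\langle\alpha,x\rangle(u_x-v_x),$$
with equality only if $u_x=v_x$. Summing over $x$ proves the claim.

If $\rho\ge1$, then
$$J(u)\le\sum_x\big((u_xx_1)^\rho+(u_xx_2)^\rho\big)\le p_1^\rho+p_2^\rho.$$
The first inequality is strict unless $u$ is supported on $(1,0)$ and $(0,1)$. The claim follows in this case too.

*Concentration.* Regular variation gives $f(s)\le2f(N)(s/N)^{\rho'}$ for $0\le s\le N$ and large $N$ [4, Theorem 1.5.3]. By monotonicity, $f(sN)/f(N)\to s^\rho$ uniformly on $[0,1]$. Together with (5), this yields, uniformly on $\Pi_n$,
$$\log w(\Gamma)\le\sum_xf(\nu_x)=f(N)\big(J(\nu/N)+o(1)\big).$$
Lemma 4 for the weights $b_k\equiv1$ gives $\log\#\Pi_n=O(N^{2/3})=o(f(N))$.

Let $U$ be an open neighbourhood of $v$ in $\mathcal K$. Every limit point $u$ of the vectors $\nu/N$ satisfies $\sum u_xx\le p$. By compactness and the claim, the lines with $\nu/N\notin U$ therefore have total weight at most $\exp\{(J(v)-c_U)f(N)\}$ for some $c_U>0$ and all large $n$.

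On the other hand, for fixed $L$ and $\delta$, Lemma 5 gives
$$\log B_n\ge\sum_{|x|\le L}f((1-2\delta)Nv_x)-O(\log N).$$
Hence $\log B_n\ge(J(v)-o(1))f(N)$, and so $\nu/N\to v$ coordinatewise in probability. Since $\sum|x|\nu_x/N=1=\sum|x|v_x$, Scheffé's lemma gives the stated convergence. ∎

## 6. Proof of Theorem 2(ii)

Assume that a limit curve $\gamma$ exists along the diagonal, that it is not the corner, and that $V$ is not slowly varying. We show that $\gamma$ solves a variational problem at every scale, and that this forces a power law.

Write $B(N)=B_{(N,N)}$. Let $Z_L(s)$ be the total weight of the lines with $\xi\le(s,s)$ and $\nu_x=0$ for $|x|\le L$. Put $Z=Z_0$. There is an integer $M$ such that, for all large $N$,
$$(N^2W(N/M))^{1/3}\le\log B(N)\le\log Z(N)\le C\sigma(N).\tag{6}$$
The last inequality is Lemma 4. If the first failed for every $M$, it would fail along a sequence with $M\to\infty$ and $K=N/M\to\infty$, contradicting Proposition 6.

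**Step 1: an upper bound for $B(N)$.** Call $y_2/|y|\in[0,1]$ the *direction* of $y$. A monotone convex curve from $(0,0)$ to $(1,1)$ is determined by its *direction measure*. This is the image of $|\cdot|$-arclength under the direction of the tangent, and it has mass 2. As is standard, Hausdorff convergence of such curves is equivalent to weak convergence of their direction measures.

Let $\mu$ be the direction measure of $\gamma$. In this section, define $v_x$ by letting $|x|v_x$ be the mass of $\mu$ at the direction of $x$. Write $\bar x=(x_2,x_1)$. The measure $P_{(N,N)}$ is invariant under $x\mapsto\bar x$, so $\mu$ is symmetric and $v_{\bar x}=v_x$. Put
$$a=v_{(1,0)}=v_{(0,1)}<1,\qquad r_L=1-\tfrac12\sum_{|x|\le L}|x|v_x.$$
We claim that for fixed $L\ge1$ and $\varepsilon>0$, and all large $N$,
$$(1-\varepsilon)\log B(N)\le\sum_{|x|\le L}f\big(\min(v_x+\varepsilon,1)N\big)+\log Z_L((r_L+\varepsilon)N).\tag{7}$$

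Let $Y$ be the set of $y\in\mathcal X$ with $|y|>L$ whose direction is at distance less than $\eta$ from that of some $x$ with $|x|\le L$. The directions of distinct primitive vectors $x,y$ differ by at least $1/(|x||y|)$. So $|y|\ge1/(L\eta)$ on $Y$. For each $j\ge1/(L\eta)$, the set $Y$ has at most $2L^2(2\eta j+1)\le C_L\eta j$ elements of norm $j$. Thus Lemma 4 applies to $Y$ with parameter $C_L\eta$.

A line in $\Pi_{(N,N)}$ has $\nu_y\le2L\eta N\le N/M$ on $Y$ when $\eta$ is small. By Lemma 4 and (6), the possible restrictions of such lines to $Y$ have total weight at most $B(N)^{\varepsilon/2}$, once $\eta$ is small enough.

By the portmanteau theorem for closed sets, the following hold whp:

- $\nu_x\le(v_x+\varepsilon)N$ for all $|x|\le L$;
- the edges with $|x|>L$ and $x\notin Y$ sum to at most $(r_L+\varepsilon)(N,N)$.

Also $\nu_x\le N$ always. Multiplying the total weights of the three parts of the line proves (7).

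**Step 2: $\gamma$ is not the diagonal segment.** Suppose it is. Then $v_{(1,1)}=1$ and $a=r_2=0$. Inequality (7) with $L=2$, Lemma 4 and (6) give, for $\varepsilon\le1/M$,
$$(1-\varepsilon)\log B(N)\le f(N)+3\log Z(\varepsilon N)\le f(N)+C\varepsilon^{2/3}\log B(N).$$
So $\log B(N)\le(1+o(1))f(N)$.

The weights are unbounded, since $V$ is not slowly varying. Hence $b_N=\max_{k\le N}b_k$ for infinitely many $N$. For these $N$, the line with edges $(N,0)$ and $(0,N)$ gives $\log B(N)\ge2f(N)-2\log(N+1)$. Since $\log B(N)\ge cN^{2/3}$, this is a contradiction.

**Step 3: doubling.** Suppose $\gamma$ contains a segment with vector $(1,y)$ or $(y,1)$. By symmetry it contains both. This forces $y\in\{0,1\}$, that is, the corner or the diagonal. Both are excluded, so for some $\delta\in(0,\frac14)$, whp every edge of $\Gamma$ is at most $(1-2\delta)(N,N)$.

Split such a line greedily into consecutive groups of edges, each with sum at most $(1-2\delta)(N,N)$. Two consecutive groups have total norm greater than $N/2$, so there are at most 8 groups. Hence $B(N)\le2Z((1-2\delta)N)^8$. By Lemma 5, for large $N$,
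$$\log Z((1-\delta)N)\le9\log Z((1-2\delta)N).$$
Iterating gives $\log Z(2s)\le C\log Z(s)$ for large $s$. By (6), $\sigma(N)\le\log Z(MN)$. Therefore
$$\log Z(sN)\asymp\sigma(N)\quad\text{for each fixed }s>0.\tag{8}$$

**Step 4: a variational principle.** Take any sequence of integers $N\to\infty$. By (8) and Helly's theorem, along a subsequence the functions
$$s\mapsto f(sN)/\sigma(N),\qquad s\mapsto\log Z_L(sN)/\sigma(N)\quad(L\ge0)$$
converge pointwise to finite nondecreasing limits. Let $F$ and $R_L$ be the right-continuous versions of these limits, and put $\Sigma=R_0$.

Then $F\le\Sigma$, and $\Sigma(1)>0$ by (8). Lemma 4 with $K=N$ gives, with an absolute constant $C$,
$$R_L(s)\le Cs^{2/3}\qquad\text{for }0\le s<\max(1,L/2),\tag{9}$$
because in this range all lattice lengths involved are at most $N$. In particular $F(0)=\Sigma(0)=0$.

For $L\ge1$, $s\ge0$, $u_x=u_{\bar x}\ge0$ and $\lambda>0$, we have
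$$\Sigma\Big(s+\tfrac12\sum_{|x|\le L}|x|u_x\Big)\ge\sum_{|x|\le L}F(u_x)+R_L(s),\tag{10}$$
$$\Sigma(\lambda)=\sum_{|x|\le L}F(\lambda v_x)+R_L(\lambda r_L).\tag{11}$$
Inequality (10) comes from combining lines with disjoint supports. It includes "$\ge$" in (11). For "$\le$", take $\lambda<\lambda'<\lambda''$. Lemma 5 gives
$$\log Z(\lambda'N)\le\log B(\lceil\lambda''N\rceil)+O(\log N).$$
Apply (7) and divide by $\sigma(N)$. Then let $N\to\infty$, $\varepsilon\downarrow0$ and $\lambda''\downarrow\lambda$, in that order.

Now let $z\in\mathcal X$ with $|z|\ge2$. Put $d=\#\{z,\bar z\}$ and $\omega=d|z|/2$. Comparing (10) with (11), we get
$$dF(\lambda v_z+h)+2F(\lambda a-\omega h)\le dF(\lambda v_z)+2F(\lambda a)\tag{12}$$
for all $\lambda>0$ and $-\lambda v_z\le h\le\lambda a/\omega$.

**Step 5: if $F\not\equiv0$, then $a>0$ and $F(s)=F(1)s^\rho$, with $\rho<1$ depending only on $\gamma$.**

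*(i) Some $z$ with $|z|\ge2$ has $v_z>0$.* Suppose not. Then (9)–(11) with $L>2\lambda$ give $\Sigma(\lambda)\le\Sigma(a\lambda)+C\lambda^{2/3}$. Since $a<1$, iteration yields $\Sigma(\lambda)=O(\lambda^{2/3})$. But $v_{(1,1)}=0$, so (10) and (11) also give $\Sigma(\lambda+h)\ge\Sigma(\lambda)+F(h)$ for all $\lambda,h>0$. Choosing $h$ with $F(h)>0$ shows that $\Sigma$ grows at least linearly, a contradiction.

*(ii) Every $v_z$ is at most $a$; hence $a>0$.* Suppose $v_z>a$, and take $h=-\lambda(v_z-a)$ in (12). For $z=(1,1)$ we get $F(\lambda v_z)\le F(\lambda a)$. For any other $z$ we get
$$F\big(\lambda(a+|z|(v_z-a))\big)\le F(\lambda v_z).$$
In both cases $F(s)\le F(\theta s)$ for all $s$ and some fixed $\theta\in[0,1)$. Since $F(0+)=0$, this forces $F\equiv0$.

*(iii) Put $G(s)=F(s)/s$ and $\theta_z=v_z/a$. If $|z|\ge2$ and $v_z>0$, then*
$$G(\theta_zs)=|z|\,G(s)\qquad(s>0).\tag{13}$$
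To prove this, let $\chi$ be a smooth probability density supported in $[1,1+\varepsilon]$. The function $F_\chi(s)=\int F(\tau s)\chi(\tau)\,d\tau$ is smooth on $(0,\infty)$ and also satisfies (12). The left side of (12) is maximal at $h=0$, so
$$F_\chi'(\lambda v_z)=|z|F_\chi'(\lambda a).$$
Integrating in $\lambda$ from 0 gives $F_\chi(\lambda v_z)/v_z=|z|F_\chi(\lambda a)/a$. Letting $\varepsilon\downarrow0$ proves (13), by right-continuity.

By (i), (ii) and (13), every such $\theta_z$ is less than 1, $F$ is positive on $(0,\infty)$, and $G$ is unbounded near 0.

*(iv) Every $v_z$ is positive.* If $v_z=0$, choose $\lambda$ so that the monotone function $F$ is differentiable at $\lambda a$. Then (12) gives $F(h)=O(h)$ as $h\downarrow0$. This contradicts the unboundedness of $G$.

*(v) Conclusion.* Write $\theta=\theta_{(1,1)}$ and $\theta'=\theta_{(1,2)}$. Define $\rho<1$ by $\theta^{\rho-1}=2$, and put $\Phi(s)=F(s)s^{-\rho}$. By (13),
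$$\Phi(\theta s)=\Phi(s),\qquad\Phi(\theta's)=3(\theta')^{1-\rho}\,\Phi(s).$$
The first identity and the monotonicity of $F$ show that $\Phi$ lies between two positive constants. The second then forces $(\theta')^{\rho-1}=3$. Since $\log3/\log2$ is irrational, $\theta$ and $\theta'$ generate a dense subgroup of $(0,\infty)$. The function $\Phi$ is right-continuous and invariant under this subgroup, so it is constant.

**Step 6: end of the proof.** By Lemma 3, $f\ne o(\sigma)$. So $F\not\equiv0$ for at least one sequence, and Step 5 gives $a>0$.

If $F\equiv0$ for some other sequence, then (11) with $L=1$ gives
$$\Sigma(\lambda)=R_1((1-a)\lambda)\le\Sigma((1-a)\lambda)\quad\text{for all }\lambda>0.$$
This implies $\Sigma\equiv0$, which is false.

Thus every sequence has a subsequence along which $f(sN)/f(N)\to s^\rho$ for all $s>0$, always with the same $\rho<1$. Since $f$ is monotone, it is regularly varying of index $\rho$.

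If $\rho<2/3$, then $V(\infty)<\infty$. If $\rho=2/3$, Karamata's theorem [4, Theorem 1.5.11] gives $f(s)^3=o(s^2V(s))$. In both cases $V$ would be slowly varying. Hence $\rho\in(2/3,1)$. ∎

## 7. Proof of Theorem 3

Constants depend only on $\kappa$ and $\varepsilon$, and we may assume $\varepsilon<1$. Since $1\le\delta|n|$, taking $\delta$ small makes $n$ large. We may assume $m_0\le m\le|n|$ for a large constant $m_0$: smaller $m$ is absorbed into $C$, and larger $m$ gives an empty set.

Remove two 1's from $\mathbf k$, leaving $k_1,\dots,k_{m-2}$. A *tuple* $\mathbf x$ is a list $(x^1,\dots,x^{m-2})$ of distinct elements of $\mathcal X$. It defines the line with edges $k_ix^i$.

Put $e(j)=\pi\sqrt{j/(3n_1n_2)}$. Let $T(\tau)$ be the number of lists $\mathbf j$ of $m-2$ distinct positive integers with
$$\mathcal E(\mathbf j):=\sum_ik_ie(j_i)\le2\tau.$$

**Step 1: ranking.** Fix a gauge $h$ and $\eta>0$. If $\delta$ is small, then for $0\le\tau\le1$,
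$$T(\tau-\eta)\le\#\{\mathbf x:H_h\le2\tau\}\le T(\tau+\eta).\tag{14}$$

To see this, list $\mathcal X$ in nondecreasing order of $h(\tilde x)$. This identifies tuples $\mathbf x$ with lists $\mathbf j$ of ranks. By Lemma 1, the $j$-th value of $h(\tilde x)$ is $(1+o(1))e(j)$ as $j\to\infty$, uniformly in $n$. So corresponding terms of $H_h$ and $\mathcal E$ agree within a factor $1+\eta/2$ whenever $j_i$ exceeds a constant $j_0$. There are at most $j_0$ other terms. They contribute $O(\delta)$ to either sum, because $k_i\le\delta|n|$. This proves (14).

**Step 2: growth.** Fix $\eta>0$. There is $c>0$ such that, if $\delta$ is small, then for $0\le\tau\le1$,
$$T(\tau+\eta)\ge e^{c(m-2)}\,T(\tau).\tag{15}$$

Fix an integer $p\ge2/\eta$. Partition the positive integers into consecutive blocks $I_1,I_2,\dots$ of size $p$, and also into consecutive blocks $I_1',I_2',\dots$ of size $p+1$. If $j\in I_l$ and $j'\in I_l'$, then $j'\le(1+1/p)j+p+1$. For $j\ge p^2$ this is at most $(1+1/p)^2j$.

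Suppose $\mathcal E(\mathbf j)\le2\tau$, and define its *pattern* $(l_i)$ by $j_i\in I_{l_i}$. Fewer than $p^2$ indices have $j_i<p^2$. So every list $\mathbf j'$ with $j_i'\in I_{l_i}'$ for all $i$ satisfies
$$\mathcal E(\mathbf j')\le(1+1/p)\,2\tau+O(p^3\delta)\le2(\tau+\eta).$$

Let $m_l=\#\{i:l_i=l\}$, and write $(p)_r=p(p-1)\cdots(p-r+1)$. The pattern accounts for at most $\prod_l(p)_{m_l}$ lists counted by $T(\tau)$. It supplies
$$\prod_l(p+1)_{m_l}\ge(1+1/p)^{m-2}\prod_l(p)_{m_l}$$
lists counted by $T(\tau+\eta)$. Different patterns supply different lists, so (15) follows.

**Step 3: concentration with a free endpoint.** Let $\Omega(\tau)$ be the set of tuples with $|\tilde\xi|\le2\tau$. Let $\Omega(\tau,\varepsilon)$ be its subset where $D_\tau>\varepsilon$. Put $\eta=c_0\varepsilon^2/4$. For $\tau\in[\frac12,1]$, Lemma 2, (14) and (15) give
$$\#\Omega(\tau,\varepsilon)\le C\,T(\tau-3\eta)\le Ce^{-cm}\,T(\tau-2\eta)\le Ce^{-cm}\,\#\Omega(\tau-\eta).\tag{16}$$

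**Step 4: fixing the endpoint.** Consider triples $(\mathbf x,y,y')$, where $y,y'\in\mathcal X$ are distinct, do not occur in $\mathbf x$, and satisfy $y+y'=n-\xi(\mathbf x)$. Every line in $\Pi_n(\mathbf k)$ arises from the same number of triples, so it suffices to count triples.

In any triple, $\mathbf x\in\Omega(1)$. If $\mathbf x\notin\Omega(1,\varepsilon)$, then $|\tilde y+\tilde y'|\le\varepsilon$, and the completed line has $D\le2\varepsilon$. By (16), the number of triples with $D>2\varepsilon$ is therefore at most
$$Cn_1n_2\,e^{-cm}\,\#\Omega(1-\eta).\tag{17}$$

For a lower bound on the number of all triples, apply (16) with $\tau=1-\eta$ and with $\eta/2$ in place of $\varepsilon$. For $m\ge m_0$, at least half of the tuples in $\Omega(1-\eta)$ satisfy $r:=n-\xi(\mathbf x)\ge\eta n/2$.

Fix such a tuple. By Lemma 1, a proportion $6/\pi^2+o(1)$ of the lattice points $y\in[0,r_1]\times[0,r_2]$ are primitive. So both $y$ and $r-y$ are primitive for a proportion at least $12/\pi^2-1-o(1)$, and $12/\pi^2-1>1/5$. The distinctness conditions exclude at most $2m+1=O(|n|)$ points. Hence the tuple has at least $r_1r_2/5$ completions.

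The total number of triples is thus at least $\frac{\eta^2}{40}n_1n_2\,\#\Omega(1-\eta)$. Comparing with (17) and replacing $\varepsilon$ by $\varepsilon/2$ proves the theorem. ∎

**Remark (an arithmetic hypothesis is needed).** Take distinct large primes $p_1,\dots,p_m$ with product $Q$. Put
$$k_i=Q/p_i,\qquad x^i=(p_i-1,\,p_i-2),\qquad n=\sum_ik_ix^i.$$
If $\sum k_iy^i=n$ with $y^i\in\mathbb Z_+^2$, then $y^i\equiv x^i\pmod{p_i}$. Hence $y^i\ge x^i$ for all $i$, and so $y^i=x^i$. Thus $\Pi_n(\mathbf k)$ consists of a single line. Its edges have size $O(|n|/m)$, but it is close to the diagonal rather than to $\gamma^*$.

## References

1. I. Bárány, The limit shape of convex lattice polygons, *Discrete Comput. Geom.* 13 (1995), 279–295.
2. I. Bárány, J. Bureaux and B. Lund, Convex cones, integral zonotopes, limit shape, *Adv. Math.* 331 (2018); arXiv:1610.06400.
3. I. Bárány and M. Prodromou, On maximal convex lattice polygons inscribed in a plane convex set, *Israel J. Math.* 154 (2006).
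4. N. H. Bingham, C. M. Goldie and J. L. Teugels, *Regular Variation*, Cambridge University Press, 1987.
5. L. V. Bogachev, Limit shape of random convex polygonal lines: even more universality, *J. Combin. Theory Ser. A* 127 (2014), 353–399.
6. L. V. Bogachev and S. M. Zarbaliev, Universality of the limit shape of convex lattice polygonal lines, *Ann. Probab.* 39 (2011), 2271–2317.
7. L. V. Bogachev and S. M. Zarbaliev, Inverse limit shape problem for multiplicative ensembles of convex lattice polygonal lines, *Mathematics* 11 (2023), 385.
8. T. Buffière and P. Marchal, Fluctuations of lattice zonotopes and polygons, *Electron. J. Probab.* 30 (2025); arXiv:2303.18045.
9. J. Bureaux and N. Enriquez, Asymptotics of convex lattice polygonal lines with a constrained number of vertices, *Israel J. Math.* 222 (2017); arXiv:1606.05062.
10. V. Jarník, Über die Gitterpunkte auf konvexen Kurven, *Math. Z.* 24 (1926), 500–518.
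11. Ya. G. Sinai, Probabilistic approach to the analysis of statistics for convex polygonal lines, *Funct. Anal. Appl.* 28 (1994), 108–113.
12. A. M. Vershik, The limit shape of convex lattice polygons and related topics, *Funct. Anal. Appl.* 28 (1994), 13–20.
13. A. Vershik and O. Zeitouni, Large deviations in the geometry of convex lattice polygons, *Israel J. Math.* 109 (1999), 13–27.
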